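\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Selection rules and optimal bounds for scalar cascades at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}

\begin{abstract}
Multi-lepton searches for additional scalars often assume that a heavy boson $H$ decays mostly into $Sh$ or $SS$, where the observed Higgs boson $h$ and a new scalar $S$ both have Higgs-like couplings. We determine at tree level which renormalisable potentials allow this when $h$ and $S$ arise by mixing the Standard Model Higgs field with a singlet. If the potential is even in that singlet and the singlet has a vacuum expectation value, then $H\to Sh$, $SS$, $hh$ and $4W$ all vanish, on and off shell, for any mixing angle and any further scalar multiplets. This covers the two-Higgs doublet model (THDM) with singlets $S$ and $\chi$ in which the channels were proposed. Without the symmetry, the three two-body amplitudes depend on one coupling, or on two if $H$ mixes with a second singlet, and we realise every value at a global minimum. For the original model with arbitrary mixing we then bound the cascades using vacuum stability. The bound on $\Gamma(H\to Sh)$ for a Higgs-like $h$ is attained. The bounds on the widths into weak bosons and on the Type-I cross section are optimal to leading order in the deviation of the $hVV$ coupling.
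\end{abstract}

\section{Introduction}

The discovery of the Higgs boson $h$ at the Large Hadron Collider (LHC)~\cite{disc} left open whether the scalar sector is larger than in the Standard Model (SM). Kumar \textit{et al.}~\cite{kumar}, following Ref.~\cite{long}, added two real singlets $S$ and $\chi$ to the two-Higgs doublet model (THDM) and listed search channels with several leptons or missing energy. Nearly all of these channels rest on two assumptions: the heavy $CP$-even scalar $H$ decays mainly into $Sh$ or $SS$, and $S$ is Higgs-like. The same assumptions define the simplified model later used for the multi-lepton anomalies~\cite{emergence,review}. Ref.~\cite{emergence} states that they can be mapped consistently onto a THDM with a singlet.

Several ingredients for testing this are known. The cubic couplings and vacua of the THDM with a $\mathbb Z_2$-odd singlet were studied in Refs.~\cite{n2hdm,vacua}. The scan of Ref.~\cite{scan} found points with dominant cascades, at which the branching ratios of $S$ vary widely. Baum and Shah~\cite{baum}, building on Ref.~\cite{carena}, showed that several Higgs-basis couplings are proportional to mass matrix entries, and Ref.~\cite{li} tabulates couplings for single-angle benchmarks in a $\mathbb Z_3$ model. Banik \textit{et al.}~\cite{banik} observed that small mixing suppresses $H\to Sh$ in the $\mathbb Z_2$ model and that a trilinear term can enhance it. A larger model with a triplet was proposed in Ref.~\cite{coloretti}.

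In this work we first classify the couplings of $H$ to a Higgs-like pair, for arbitrary scalar field content, and show that the classification is complete. In the model of Refs.~\cite{kumar,long} the two assumptions exclude each other when taken exactly, however large the $h$--$S$ mixing is. We then find how large the cascades can be in that model once $S$ is allowed to depart from Higgs-like couplings. For two doublets, the two-body relations in Result~\ref{r:rule} can be extracted from the couplings in Refs.~\cite{n2hdm,baum}. To our knowledge the general rule, its converse and the optimal bounds are new.

We work at tree level in the scalar interactions and write $g_{ijk}=\partial_i\partial_j\partial_kV$ at the vacuum. A vacuum is called \emph{stable} if it is a global minimum of $V$, possibly a degenerate one.

\section{The Model}

We begin with a model-independent description. Consider a renormalisable theory with the SM gauge group and any finite set of scalar multiplets. Suppose that the vacuum conserves electric charge and that only gauge singlets and hypercharge-$\frac12$ doublets have vacuum expectation values (vevs). $CP$ need not be conserved. Rotate the doublets so that one of them, $\Phi$, carries the whole vev $v=246$~GeV, and set $e=\sqrt2\,\mathrm{Re}\,\Phi^0-v$. We call $h$ and $S$ a \emph{Higgs-like pair} if they are mass eigenstates of the form
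\begin{equation}
h=c_a\,e-s_a\,n,\qquad S=s_a\,e+c_a\,n, \label{pair}
\end{equation}
where $n=\Phi_S-v_S$ is the fluctuation of a real singlet, $c_a=\cos a$ and $s_a=\sin a$. Their couplings to fermions and to $VV=WW,ZZ$ are the SM ones multiplied by $c_a$ and $s_a$.

The model-dependent description is that of Refs.~\cite{kumar,long}, which we call the \emph{$\mathbb Z_2$ model}. Its fields are $\Phi_1,\Phi_2,\Phi_S$ and $\chi$. The potential has real coefficients and is even in $\Phi_S$ and in $\chi$. It is also even in $\Phi_1$, apart from the term $-m_{12}^2(\Phi_1^\dagger\Phi_2+\mathrm{h.c.})$. The vevs $v_1=vc_\beta$, $v_2=vs_\beta$ and $v_3=v_S$ are positive, and $\langle\chi\rangle=0$. If $\phi_1,\phi_2,\phi_3$ are the $CP$-even fluctuations, the Higgs basis is
\[
e=c_\beta\phi_1+s_\beta\phi_2,\qquad d=-s_\beta\phi_1+c_\beta\phi_2,\qquad n=\phi_3 .
\]
We use the same letter for a field and for its unit vector.

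A mass eigenstate $i\in\{h,S,H\}$ has components $(e_i,d_i,n_i)$. Relative to the SM, its $VV$ and top couplings are
\begin{equation}
\kappa_V^i=e_i,\qquad \kappa_t^i=e_i+d_i\cot\beta . \label{kappa}
\end{equation}
Fermions coupled to $\Phi_1$ have $e_i-d_i\tan\beta$ instead. The $ZAi$ and $W^\pm H^\mp i$ couplings are proportional to $d_i$.

Thus $h$ and $S$ form a Higgs-like pair precisely when $d_h=d_S=0$. In the Type-II model used in Refs.~\cite{long,scan}, SM ratios of the $WW$, $c\bar c$ and $b\bar b$ widths already force $d_i=0$. Indeed, $d_i\ne0$ would require both $d_i=-2e_i\tan\beta$ and $d_i=2e_i\cot\beta$. In Type~I there is also a solution with $\kappa_t^i=-\kappa_V^i$. We do not count it as Higgs-like, but the bounds below apply to it.

It is convenient to write the potential in terms of quantities that vanish in the vacuum, as is customary for the THDM~\cite{hhg}. Define
\begin{gather*}
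Y_{l}=\frac{|\Phi_l|^2-v_l^2/2}{v_l}\quad(l=1,2),\qquad Y_3=\frac{\Phi_S^2-v_S^2}{2v_S},\qquad D=-s_\beta\Phi_1+c_\beta\Phi_2,\\
\mathcal W(y,z)=\frac{2}{v^2}\Big[y\,(\mathrm{Im}\,\Phi_1^\dagger\Phi_2)^2+z\,\big(|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2\big)\Big].
\end{gather*}
With $\mu^2=m_{12}^2/(s_\beta c_\beta)$ and $M$ the $CP$-even squared mass matrix, the potential at $\chi=0$ is, up to a constant,
\begin{equation}
V=\tfrac12Y^TKY+\mu^2|D|^2+\mathcal W(m_A^2-\mu^2,\,m_{H^\pm}^2-\mu^2),\qquad K=M-\mu^2dd^T. \label{pot}
\end{equation}
This form is general. The six entries of $K$ and the two arguments of $\mathcal W$ reproduce the eight allowed quartic terms, and $\mu^2|D|^2$ reproduces the $m_{12}^2$ term. The remainder is linear in the $Y_l$ and vanishes by stationarity. Expansion to second order then identifies the masses. The singlet self-interaction is $\lambda_S\Phi_S^4/8$ with $\lambda_S=M_{33}/v_S^2$.

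On the $CP$-even fields, $Y_l=\phi_l+\phi_l^2/(2v_l)$ and $\mathcal W=0$. The cubic part of $V$ is therefore $\sum_l(K\phi)_l\,\phi_l^2/(2v_l)$, and
\[
g_{ijk}=T(Ki,j,k)+T(i,Kj,k)+T(i,j,Kk),\qquad T(x,y,z)=\sum_l\frac{x_ly_lz_l}{v_l}.
\]
In the Higgs basis the non-zero components of the symmetric tensor $T$ are $vT_{eee}=vT_{edd}=1$, $vT_{ddd}=\zeta$ and $vT_{nnn}=\rho$, where
\[
\zeta=\cot\beta-\tan\beta,\qquad \rho=v/v_S .
\]
Using $Ki=m_i^2\,i-\mu^2d_i\,d$ and $\Sigma_{ijk}=m_i^2+m_j^2+m_k^2$, we recover the couplings of Ref.~\cite{n2hdm} in the form
\begin{align}
v\,g_{ijk}={}&\Sigma_{ijk}\,(e_ie_je_k+\rho\,n_in_jn_k)+(\Sigma_{ijk}-2\mu^2)(e_id_jd_k+d_ie_jd_k+d_id_je_k)\nonumber\\
&+(\Sigma_{ijk}-3\mu^2)\,\zeta\,d_id_jd_k . \label{cubic}
\end{align}

We need two simple facts about stability, analogous to those known in the THDM~\cite{barroso}. Put $\Sigma=\mathrm{tr}\,M=m_h^2+m_S^2+m_H^2$.
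\begin{itemize}
\item[(S1)] A stable vacuum has $0\le\mu^2\le\Sigma-M_{33}$. Reversing the sign of $\langle\Phi_1\rangle$ changes $V$ by $2\mu^2v^2s_\beta^2c_\beta^2$, which gives the lower limit. Boundedness along $\Phi_1$ and along $\Phi_2$ gives $K_{11},K_{22}\ge0$, and $K_{11}+K_{22}=\Sigma-M_{33}-\mu^2$.
\item[(S2)] For any positive masses, any mixing angles and any vevs, $\mu^2=0$ gives a stable vacuum if $\chi$ is decoupled. Every term of (\ref{pot}) is then non-negative.
\end{itemize}

\section{Phenomenology}

We use the mass ranges of Ref.~\cite{kumar}:
\begin{itemize}
\item[(a)] $m_h=125$~GeV and $2m_h<m_H<2m_t$;
\item[(b)] $m_h<m_S<m_H-m_h$ and $m_\chi<m_h/2$;
\item[(c)] $A$ and $H^\pm$ heavy enough to decay into $ZH$ and $W^\pm H$.
\end{itemize}
Results~\ref{r:rule} and~\ref{r:conv} hold for arbitrary positive masses. The two-body widths are
\[
\Gamma(H\to ij)=\frac{g_{Hij}^2\,b_{ij}}{16\pi(1+\delta_{ij})m_H},\qquad
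b_{ij}^2=\Big[1-\frac{(m_i+m_j)^2}{m_H^2}\Big]\Big[1-\frac{(m_i-m_j)^2}{m_H^2}\Big].
\]
We start with exactly Higgs-like $h$ and $S$, in the model-independent setting.

\begin{result}\label{r:rule}
Let $h,S$ be a Higgs-like pair and let $H$ be any other real physical scalar.
\begin{itemize}
\item[(i)] There are two constants $\gamma$ and $\eta$ such that
\begin{equation}
\begin{gathered}
g_{Hhh}=\gamma s_a^2-2\eta s_ac_a,\qquad g_{HSS}=\gamma c_a^2+2\eta s_ac_a,\\
g_{HhS}=-\gamma s_ac_a+\eta\,(c_a^2-s_a^2).
\end{gathered}\label{general}
\end{equation}
\item[(ii)] If $H$ has no gauge-singlet component, then $\eta=0$. This is automatic when $\Phi_S$ is the only singlet that mixes.
\item[(iii)] Suppose that $v_S\neq0$ and that $V$ is invariant under $\Phi_S\to-\Phi_S$ with the other fields fixed. Then $\gamma=\eta=0$. Moreover, every tree amplitude with one $H$ and any number of $h,S,W,Z$ and photons vanishes, on or off shell.
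\end{itemize}
\end{result}

\begin{pf}
Call the multiplets other than $\Phi$ and $\Phi_S$ \emph{extra}. Since $H$ is orthogonal to $h$, $S$ and the Goldstone bosons, it is a combination of extra fields. Let $X$ be a real component of one irreducible extra multiplet. Let $F(x,n)$ be $\partial V/\partial X$ evaluated at $\Phi=(0,x/\sqrt2)^T$ and $\Phi_S=v_S+n$, with all extra fields at their vevs. It is a polynomial of degree at most three. Its second derivatives at $(v,0)$ are $g_{Xee}$, $g_{Xen}$ and $g_{Xnn}$.

Stationarity gives $F(v,0)=0$. By (\ref{pair}) the mass matrix maps the span of $e$ and $n$ into itself, so $\partial_xF=\partial_nF=0$ at $(v,0)$ as well. The central element $-1$ of $SU(2)$ shows that $F$ is odd in $x$ if $X$ has half-integer isospin, and even otherwise.

In the odd case $F=x[\alpha(x^2-v^2)+P(n)]$ with $\deg P\le2$. In the even case $F=(x^2-v^2)(\alpha+\alpha'n)+P(n)$ with $\deg P\le3$. In both cases the three conditions at $(v,0)$ give $\alpha=P(0)=P'(0)=0$. Hence $g_{Xee}=0$ always, while $g_{Xen}$ is zero in the odd case and $2v\alpha'$ in the even case. Setting $\gamma=g_{Hnn}$ and $\eta=g_{Hen}$ and rotating with (\ref{pair}) proves (i).

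At $x=0$ the field configuration is gauge invariant. If $X$ is not a gauge singlet, it follows that $F(0,n)=0$ for all $n$. In the even case this reads $P(n)=v^2\alpha'n$, so $\alpha'=0$. This proves (ii).

Under the hypothesis of (iii), $F$ is invariant under $n\to-2v_S-n$. In the even case the coefficient of $x^2$ then gives $\alpha'=0$. In both cases $P$ has a second double zero at $n=-2v_S\neq0$, and its degree is at most three. So $F$ vanishes identically, for every $X$.

Any value of $\Phi$ is gauge equivalent to $(0,x/\sqrt2)^T$. Therefore $V$ contains no term linear in the extra fields, and the kinetic terms contain none either. In a tree diagram, follow the extra-field line that starts at the external $H$. It cannot stop at a vertex and cannot close into a loop, so it must end on a second external extra field. The amplitudes in (iii) have no such leg.
\end{pf}

Part (iii) applies to the $\mathbb Z_2$ model. For a Higgs-like pair it removes every entry in the channel list of Ref.~\cite{kumar} other than the direct decays of $H$ and $A$ into fermions, gluons and photons. It also removes the off-shell decay $H\to SS^*$. Further doublets, higher multiplets, $CP$ violation and hard breaking of $\Phi_1\to-\Phi_1$ do not restore these channels.

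If the singlet parity is dropped, part (ii) gives
\begin{equation}
\frac{\Gamma(H\to Sh)}{\Gamma(H\to SS)}=2\tan^2\!a\;\frac{b_{Sh}}{b_{SS}},\qquad
\frac{\Gamma(H\to hh)}{\Gamma(H\to Sh)}=\frac{\tan^2\!a}{2}\;\frac{b_{hh}}{b_{Sh}}, \label{ratios}
\end{equation}
the first relation applying when $m_H>2m_S$. The ratio of the $HSS$ and $HhS$ couplings, a free parameter in Ref.~\cite{long}, is then fixed by the $hVV$ coupling. The next result shows that stability imposes no further relation.

\begin{result}\label{r:conv}
Fix the masses, $\tan\beta$, $a$, $\gamma$ and a coupling $g_\chi$. There is a potential of $\Phi_1,\Phi_2,\Phi_S,\chi$, even in $\Phi_1$ and in $\chi$ and breaking the parity of $\Phi_S$ only softly, with the following properties. Its vacuum is stable, $h$ and $S$ form the pair (\ref{pair}), equation (\ref{general}) holds with $\eta=0$, and
\[
g_{S\chi\chi}=g_\chi,\qquad g_{h\chi\chi}=g_{H\chi\chi}=0 .
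\]
With one more real singlet $n'$, any value of $\eta$ can be obtained in addition.
\end{result}

\begin{pf}
Put $Y_e=c_\beta Y_1+s_\beta Y_2$ and $Y_d=-s_\beta Y_1+c_\beta Y_2$. Choose an angle $\psi$ with $s_\psi\ne0$ and a mass $m_{H'}$, and take
\begin{align}
V={}&\frac{m_h^2}{2}\Big(c_aY_e-s_an+\frac{\eta c_a\,nn'}{s_\psi m_h^2}\Big)^2
+\frac{m_S^2}{2}\Big(s_aY_e+c_an+\frac{\eta s_a\,nn'}{s_\psi m_S^2}+\frac{g_\chi\chi^2}{2m_S^2}\Big)^2\nonumber\\
&+\frac{m_H^2}{2}\Big(c_\psi Y_d+s_\psi n'+\frac{\gamma n^2}{2m_H^2}\Big)^2
+\frac{m_{H'}^2}{2}\big(c_\psi n'-s_\psi Y_d\big)^2\nonumber\\
&+\frac{m_\chi^2}{2}\chi^2+\mathcal W(m_A^2,m_{H^\pm}^2). \label{sos}
\end{align}
This is a quartic polynomial, non-negative and zero in the vacuum. Its quadratic part is diagonal in $h$, $S$, $H=c_\psi d+s_\psi n'$ and $H'=c_\psi n'-s_\psi d$, with the stated masses. On the $CP$-even fields its cubic part is
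\begin{align*}
&(c_am_h^2h+s_am_S^2S)\,\frac{e^2+d^2}{2v}+(c_\psi m_H^2H-s_\psi m_{H'}^2H')\,\frac{2ed+\zeta d^2}{2v}\\
&\qquad+\frac{\eta}{s_\psi}\,e\,n\,n'+\frac\gamma2Hn^2+\frac{g_\chi}{2}S\chi^2 .
\end{align*}
Here $d=c_\psi H-s_\psi H'$ and $n'=s_\psi H+c_\psi H'$. The first line has no term of degree one in $(H,H')$. The second gives $g_{Hen}=\eta$, $g_{Hnn}=\gamma$ and the stated $\chi$ couplings.

For $\eta=0$, omit the $\eta$ terms, set $\psi=0$ and drop $n'$. The remaining quartic terms are even in $n$, so the singlet parity is broken only softly.
\end{pf}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|l}
\hline
\textbf{Singlet sector}&\textbf{Free couplings}&\textbf{Cascades of $H$}\\ \hline
Even in $\Phi_S$, with $v_S\ne0$&none&all absent\\
One mixing singlet, no parity&$\gamma$&$hh$, $Sh$, $SS$ in the ratios (\ref{ratios})\\
Second singlet mixing with $H$&$\gamma,\ \eta$&$c_a^2g_{Hhh}+2s_ac_ag_{HhS}+s_a^2g_{HSS}=0$\\ \hline
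\end{tabular}
\caption{Tree-level cascades into a Higgs-like pair. Every value of the free couplings occurs at a stable vacuum.}
\label{tab}
\end{table}

Table~\ref{tab} summarises the classification. We now return to the $\mathbb Z_2$ model and allow $d_S\ne0$. Write $\kappa_h=e_h>0$ and define
\[
\eps=\sqrt{1-\kappa_h^2},\qquad \rho_0=\frac{v\sqrt{\lambda_S}}{m_S},\qquad
\Gamma_1=\frac{\Sigma^2\,b_{Sh}}{16\pi m_Hv^2},\qquad
\Gamma_2=\frac{\Sigma_{HSS}^2\,b_{SS}}{32\pi m_Hv^2}.
\]
Orthogonality of the mixing matrix gives
\begin{equation}
e_S^2+e_H^2=d_h^2+n_h^2=\eps^2,\qquad n_Sn_H=-e_Se_H-d_Sd_H,\qquad |e_Hd_S-e_Sd_H|=|n_h| . \label{orth}
\end{equation}
Also $M_{33}=\sum_in_i^2m_i^2\ge\kappa_h^2m_S^2$, so that $\rho\le\rho_0/\kappa_h$. We first keep $h$ Higgs-like.

\begin{result}\label{r:width}
In the $\mathbb Z_2$ model let $d_h=0$ and $\kappa_h^2\ge0.9$. At a stable vacuum,
\begin{equation}
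\Gamma(H\to Sh)\le\Gamma_1\,d_S^2\,d_H^2\,\kappa_h^4\,(\kappa_h+\rho\,\eps)^2 . \label{width}
\end{equation}
Equality is reached for every choice of the masses, $\tan\beta$, $v_S$, $\kappa_h$ and $|d_S|$.
\end{result}

\begin{pf}
Up to the signs of the states, the mixing is
\begin{equation}
h=c_ae-s_an,\qquad S=c_\theta(s_ae+c_an)+s_\theta d,\qquad H=-s_\theta(s_ae+c_an)+c_\theta d, \label{angles}
\end{equation}
with $c_a=\kappa_h$. Equation (\ref{cubic}) becomes
\begin{equation}
v\,g_{HhS}=c_as_\theta c_\theta\big[c_a^2\Sigma-2\mu^2+\rho\,s_ac_a\Sigma\big]. \label{ghs}
\end{equation}
The mass ranges give $m_H^2<8m_h^2<8m_S^2$, and by assumption $c_a^2\ge9s_a^2$. Hence
\[
M_{33}\ge s_a^2m_h^2+c_a^2m_S^2\ge s_a^2\Sigma .
\]
By (S1), $0\le\mu^2\le c_a^2\Sigma$, so $|c_a^2\Sigma-2\mu^2|\le c_a^2\Sigma$ and (\ref{width}) follows. Equality holds for $\mu^2=0$ and $s_a\ge0$, which is stable by (S2).
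\end{pf}

For an exactly SM-like $h$ this gives $\Gamma(H\to Sh)\le\Gamma_1/4$, with no assumption on the size of any quartic coupling.

The multi-lepton channels also need $S\to VV$. Increasing $|d_S|$ enhances the cascade but eventually makes $S$ decay into fermions. We now optimise over this competition, with all three mixing angles free.

Let $\Gamma_V$ be the SM width into $WW^{(*)}$ and $ZZ^{(*)}$ at mass $m_S$. For each Yukawa type, the width of $S$ into $VV$, fermions and gluons is a positive definite quadratic form
\[
Q(e_S,d_S)=Q_0e_S^2+2Q_1e_Sd_S+Q_2d_S^2,
\]
whose coefficients depend only on SM quantities, $m_S$ and $\tan\beta$. Thus $B_V\equiv\mathrm{BR}(S\to VV)\le e_S^2\Gamma_V/Q$. Define
\[
p=\max\frac{|e_Sd_S|\,\Gamma_V}{Q}=\frac{\Gamma_V}{2\big(\sqrt{Q_0Q_2}-|Q_1|\big)},\qquad
q=\max\frac{d_S^2\,\Gamma_V}{Q}=\frac{\Gamma_VQ_0}{Q_0Q_2-Q_1^2}.
\]
Additional decay modes such as $\chi\chi$ only lower branching ratios, so the inequalities below hold in their presence. In the statements of optimality we neglect the rare modes $\gamma\gamma$ and $Z\gamma$, and decays through off-shell scalars or top quarks.

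\begin{result}\label{r:four}
In the $\mathbb Z_2$ model with arbitrary mixing, a stable vacuum satisfies
\begin{align}
\Gamma(H\to Sh)\,B_V&\le\Gamma_1\,\eps^2\Big[\sqrt q\,\big(1+\rho\eps+2|\zeta|\eps\big)+\tfrac12\eps(3+\rho\eps)\Big]^2, \label{b1}\\
\Gamma(H\to SS)\,B_V^2&\le\Gamma_2\,\eps^2\Big[\rho p+\eps\big(3p+2|\zeta|q+\tfrac12\rho+\eps\big)\Big]^2, \label{b2}
\end{align}
the second for $m_H>2m_S$. At fixed masses, Yukawa type, $\tan\beta$ and $\lambda_S$, the suprema of the left-hand sides are
\[
\Gamma_1\,q\,\eps^2\,[1+o(1)]\qquad\text{and}\qquad\Gamma_2\,\rho_0^2\,p^2\,\eps^2\,[1+o(1)]\qquad(\eps\to0).
\]
\end{result}

\begin{pf}
By (S1), $0\le\mu^2\le\Sigma\le\Sigma_{HSS}$. For both couplings we therefore have $|\Sigma_{ijk}-2\mu^2|\le\Sigma_{ijk}$ and $|\Sigma_{ijk}-3\mu^2|\le2\Sigma_{ijk}$. From (\ref{orth}) and the Cauchy--Schwarz inequality,
\[
|e_Se_H|\le\tfrac12\eps^2,\qquad |e_Sd_H+e_Hd_S|\le\eps,\qquad |n_Sn_H|\le|d_S|+\tfrac12\eps^2,\qquad |d_h|,|n_h|\le\eps .
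\]
Inserting these into (\ref{cubic}) gives
\begin{align}
v|g_{HhS}|/\Sigma&\le|d_S|\,\big(1+\rho\eps+2|\zeta|\eps\big)+\tfrac12\eps^2(3+\rho\eps), \label{g1}\\
v|g_{HSS}|/\Sigma_{HSS}&\le|d_S|\,(\rho+3\eps)+2|\zeta|d_S^2+\eps^2\big(\tfrac12\rho+\eps\big). \label{g2}
\end{align}
The definitions of $p$ and $q$, with $|e_S|\le\eps$, give $|d_S|B_V\le p\,\eps$ and $d_S^2B_V\le q\,\eps^2$. Multiplying (\ref{g1}) by $\sqrt{B_V}$ and (\ref{g2}) by $B_V$, and using $B_V\le1$ in the last terms, proves (\ref{b1}) and (\ref{b2}). Since $\rho\le\rho_0/\kappa_h$, the suprema are at most as stated.

For the converse take (\ref{angles}) with $s_a=\eps$, $\mu^2=0$ and $\chi$ decoupled. These vacua are stable by (S2). Let $\theta=\eps/z$, where $z$ is the ratio $e_S/d_S$ at which the relevant maximum is reached.

For $q$ this ratio is $z=-Q_1/Q_0$; if $Q_1=0$, take $\theta=\sqrt\eps$ instead. Then (\ref{ghs}) gives $\Gamma(H\to Sh)=\Gamma_1\theta^2[1+o(1)]$, and $\theta^2B_V=q\eps^2[1+o(1)]$.

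For $p$ we have $|z|=\sqrt{Q_2/Q_0}$. Then (\ref{cubic}) gives $vg_{HSS}/\Sigma_{HSS}=-\rho\theta+O(\eps^2)$, while $\rho\to\rho_0$ and $|\theta|B_V=p\eps[1+o(1)]$.
\end{pf}

The quartic couplings stay finite along these extremal families. They tend to those of the aligned THDM with $m_{12}^2=0$, together with $\lambda_S$.

Results~\ref{r:width} and~\ref{r:four} concern partial widths. They therefore apply however $H$ is produced, including through $A\to ZH$ and $H^\pm\to W^\pm H$. For gluon fusion and $t\bar tH$ production in Type~I we can also optimise the full rate, including over $\tan\beta$. In units of the production cross section of a SM Higgs boson of mass $m_H$, the rate is
\[
R=(\kappa_t^H)^2\;\mathrm{BR}(H\to Sh)\;B_V .
\]
Let $\Gamma_f(m)$ be the SM width into fermions and gluons at mass $m$, and put
\[
N=\sqrt{\frac{\Gamma_1}{\Gamma_f(m_H)}},\qquad r=\frac{\Gamma_V}{\Gamma_f(m_S)},\qquad k=\frac N4\big(1+\sqrt{1+r}\,\big).
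\]

\begin{result}\label{r:rate}
In the Type-I $\mathbb Z_2$ model with arbitrary mixing, a stable vacuum satisfies $R\le(\eps+\cot\beta)^2$ and
\begin{equation}
R\le k\,\eps\,\Big\{1+\eps\big[\rho+2|\zeta|+\tfrac12(\eps+\cot\beta)(3+\rho\eps)\big]\Big\}. \label{rate}
\end{equation}
At fixed masses and $\lambda_S$, it follows that $R\le k\eps\,[1+O(\sqrt\eps\,)]$ uniformly in $\tan\beta\ge\frac12$. If $m_H\le2m_S$, the constant $k$ cannot be lowered.
\end{result}

\begin{pf}
The first inequality follows from $|\kappa_t^H|\le\eps+\cot\beta$. The total width of $H$ is at least $\Gamma(H\to Sh)+(\kappa_t^H)^2\Gamma_f(m_H)$. The inequality of arithmetic and geometric means then gives
\begin{equation}
R\le\frac N2\,|\kappa_t^H|\;\frac{v|g_{HhS}|}{\Sigma}\;B_V . \label{amgm}
\end{equation}
By (\ref{kappa}), $\kappa_t^Hd_S-\kappa_t^Sd_H=e_Hd_S-e_Sd_H$. With (\ref{orth}) this yields
\[
|\kappa_t^Hd_S|\le|\kappa_t^S|+\eps ,
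\]
in which $\tan\beta$ no longer appears.

If $\eps=0$ then $R=0$. Otherwise put $|\kappa_t^S|=x\eps$, so that $B_V\le r/(r+x^2)$ and
\[
|\kappa_t^Hd_S|\,B_V\le\eps\,\frac{r(1+x)}{r+x^2}\le\frac\eps2\big(1+\sqrt{1+r}\,\big).
\]
The maximum is at $x_0=\sqrt{1+r}-1$. Insert (\ref{g1}) into (\ref{amgm}) and use this estimate in the first term. In the second term use $B_V\le1$, $|\kappa_t^H|\le\eps+\cot\beta$ and $N/2\le k$. This gives (\ref{rate}).

If $\cot\beta\le\sqrt{k\eps}-\eps$, the first inequality already gives $R\le k\eps$. For the remaining values of $\tan\beta\ge\frac12$ we have $|\zeta|=O(\eps^{-1/2})$, and (\ref{rate}) gives the uniform bound.

For optimality take (\ref{angles}) with $s_a=\eps$, $\mu^2=0$, $\chi$ decoupled and
\[
\theta=-\sqrt{(1+x_0)\,\eps/N},\qquad \cot\beta=N|\theta| .
\]
Up to relative corrections of order $\eps$, we then have $\kappa_t^S=-x_0\eps$, $\kappa_t^H=\cot\beta$ and
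\[
\Gamma(H\to Sh)=\Gamma_1\theta^2=(\kappa_t^H)^2\,\Gamma_f(m_H).
\]
The widths into $hh$ and $VV$ are $O(\theta^2\eps^2)$, and $SS$ is closed. Hence $\mathrm{BR}(H\to Sh)\to\frac12$ and $R/\eps\to\frac12N(1+x_0)\,r/(r+x_0^2)=k$.
\end{pf}

In this last family $\tan\beta$ grows as $\eps\to0$, and the quartic coupling of $\Phi_1$ grows with it. Imposing unitarity may therefore lower the maximum at very small rates. For the benchmark below, the family passes through $\tan\beta=1$ at $\eps\simeq0.037$ and $R\simeq0.4$.

To illustrate the results we take $m_H=270$~GeV and $m_S=140$~GeV, as in Ref.~\cite{scan}. Then $b_{Sh}=0.191$ and $\Gamma_1=2.72$~GeV. We use rounded SM inputs~\cite{yr}. At $m_H$ we take $\Gamma_f\simeq9$~MeV, of which $\Gamma_u\simeq4$~MeV comes from $gg$ and $c\bar c$. At $m_S$ we take the fractions $0.57$ for $VV$, $0.35$ for $b\bar b$ and $\tau\tau$, and $0.08$ for $gg$ and $c\bar c$. Tree-level unitarity limits the eigenvalues of the quartic scattering matrix to $8\pi$ in modulus~\cite{n2hdm}. One diagonal entry is $3\lambda_S/2$, so $\rho_0\le7.2$.

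\begin{itemize}
\item[(1)] \emph{Departure of $S$ from Higgs-like couplings.} Let $d_h=0$ and $B=\mathrm{BR}(H\to Sh)$, and neglect the bottom loop in $H\to gg$. In every Yukawa type the other widths of $H$ add up to at least $(\kappa_t^H)^2\Gamma_u$. Result~\ref{r:width} and equations (\ref{kappa}) and (\ref{angles}) give
\[
|d_S|\ge\frac{|\kappa_t^H|}{1+\rho_0\eps}\sqrt{\frac{B\,\Gamma_u}{(1-B)\,\Gamma_1}},\qquad
\Big|\frac{\kappa_t^S}{\kappa_V^S}-1\Big|\ge\frac{|d_S|\big(|\kappa_t^H|-\eps|d_S|\big)}{\eps}.
\]
Take $(\kappa_t^H)^2=1.38$ as in Ref.~\cite{scan}, $B\ge0.8$ and $\eps\le0.25$. Then $|d_S|>0.03$, and $\kappa_t^S/\kappa_V^S$ differs from one by more than $14\%$. For $\lambda_S\le1$ the difference exceeds $28\%$. The decays $A\to ZS$ and $H^\pm\to W^\pm S$ must also occur, with widths at least $d_S^2/d_H^2$ times those into $H$.

\item[(2)] \emph{A minimum deviation of the $hVV$ coupling.} In Type~II at $\tan\beta=1$, again without the bottom loop, $q\simeq1.6$. The largest width for $H\to Sh\to VVh$ is then about $4.4\,(1-\kappa_h^2)$~GeV at leading order in $\eps$.

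In Type~I, $k\simeq11$. For $\eps\le0.035$, Result~\ref{r:rate} gives $R<0.58$ for all $\tan\beta\ge\frac12$: use its first inequality for $\cot\beta\le0.7$, and (\ref{rate}) with $|\zeta|\le1.5$ otherwise. A rate of the size considered in Ref.~\cite{scan}, $R\simeq1.38\times0.8\times0.57\simeq0.63$, therefore requires $1-\kappa_h^2>1.2\times10^{-3}$.

\item[(3)] \emph{A perturbative model with exactly Higgs-like $S$.} In the one-singlet version of (\ref{sos}) take $\tan\beta=1$, $s_a=0.2$, $\gamma=500$~GeV, $g_\chi=0$ and $m_A\simeq m_{H^\pm}=400$~GeV. Then $\Gamma(H\to Sh)=135$~MeV and $\Gamma(H\to hh)=5.6$~MeV, while $H\to VV$ is absent. Thus $\mathrm{BR}(H\to Sh)\simeq0.9$.

In the notation of Ref.~\cite{n2hdm}, the quartic couplings are $\lambda_{1,2}=1.47$, $\lambda_3=4.34$, $\lambda_{4,5}=-2.64$, $\lambda_6=\lambda_S=3.43$ and $\lambda_8=-\lambda_7=2.03$. The scattering eigenvalues are $\lambda_3\pm\lambda_{4,5}$, $\lambda_1\pm\lambda_{4,5}$, $\lambda_3+2\lambda_4\pm3\lambda_5$, $\lambda_{7,8}$ and those of
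\[
\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4&\lambda_7\\ 2\lambda_3+\lambda_4&3\lambda_2&\lambda_8\\ \lambda_7&\lambda_8&\frac32\lambda_6\end{pmatrix}.
\]
Bounding the last three by the absolute row sums, all are below $13$ in modulus, about half the unitarity limit.
\end{itemize}

\section{Summary}

We have determined when the cascades $H\to Sh$ and $H\to SS$ can coexist with a Higgs-like pair $h,S$. In the $\mathbb Z_2$ model they vanish at tree level, together with every other decay of $H$ into $h$, $S$ and gauge bosons. Soft breaking of the singlet parity restores them in the fixed ratios (\ref{ratios}), so that $H\to Sh$ predicts a definite resonant di-Higgs rate. For such a pair, independent $Sh$ and $SS$ rates require a second singlet. Explicit stable potentials cover all of these cases.

When $S$ is not exactly Higgs-like, the $\mathbb Z_2$ model does allow dominant cascades, because the competing widths of $H$ are only a few MeV. Vacuum stability then gives the attained bound (\ref{width}). The largest widths of the cascades with $S\to VV$ are proportional to $1-\kappa_h^2$, and the largest Type-I rate is proportional to $\sqrt{1-\kappa_h^2}$. We have found the optimal leading coefficients, in the last case for $m_H\le2m_S$.

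The selection rule is not protected by a symmetry, and we have not computed the loop corrections that lift it. The bounds assume a global minimum and need not hold in a metastable vacuum. The numerical examples illustrate the formulae and are not fits. Direct searches, flavour data and the relic density of $\chi$ constrain the parameters further.

\section*{References}
\begin{thebibliography}{99}
\bibitem{disc} ATLAS Collaboration, arXiv:1207.7214; CMS Collaboration, arXiv:1207.7235.
\bibitem{kumar} M.~Kumar \textit{et al.}, \textit{Phenomenology of additional scalar bosons at the LHC}, arXiv preprint, August 2016.
\bibitem{long} S.~von Buddenbrock \textit{et al.}, \textit{Phenomenological signatures of additional scalar bosons at the LHC}, arXiv:1606.01674.
\bibitem{emergence} S.~von Buddenbrock \textit{et al.}, \textit{The emergence of multi-lepton anomalies at the LHC and their compatibility with new physics at the EW scale}, arXiv:1901.05300.
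\bibitem{review} O.~Fischer \textit{et al.}, \textit{Unveiling hidden physics at the LHC}, arXiv:2109.06065.
\bibitem{n2hdm} M.~M\"uhlleitner, M.~O.~P.~Sampaio, R.~Santos and J.~Wittbrodt, \textit{The N2HDM under theoretical and experimental scrutiny}, arXiv:1612.01309.
\bibitem{vacua} P.~M.~Ferreira, R.~Santos, M.~M\"uhlleitner, G.~Weiglein and J.~Wittbrodt, \textit{Vacuum instabilities in the N2HDM}, arXiv:1905.10234.
\bibitem{scan} S.~von Buddenbrock \textit{et al.}, \textit{Constraints on a 2HDM with a singlet scalar and implications in the search for heavy bosons at the LHC}, arXiv:1809.06344.
\bibitem{baum} S.~Baum and N.~R.~Shah, \textit{Two Higgs doublets and a complex singlet: disentangling the decay topologies and associated phenomenology}, arXiv:1808.02667.
\bibitem{carena} M.~Carena, H.~E.~Haber, I.~Low, N.~R.~Shah and C.~E.~M.~Wagner, \textit{Alignment limit of the NMSSM Higgs sector}, arXiv:1510.09137.
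\bibitem{li} C.~Li, J.~Li, S.~Su and W.~Su, \textit{The neutral scalars of type-II 2HDM+S under the LHC}, arXiv:2605.00098.
\bibitem{banik} S.~Banik, A.~Crivellin, S.~Iguro and T.~Kitahara, \textit{Asymmetric di-Higgs signals of the next-to-minimal 2HDM with a $U(1)$ symmetry}, arXiv:2303.11351.
\bibitem{coloretti} G.~Coloretti, A.~Crivellin and B.~Mellado, \textit{Combined explanation of LHC multi-lepton, di-photon and top-quark excesses}, arXiv:2312.17314.
\bibitem{hhg} J.~F.~Gunion, H.~E.~Haber, G.~L.~Kane and S.~Dawson, \textit{The Higgs Hunter's Guide} (Addison-Wesley, 1990).
\bibitem{barroso} A.~Barroso, P.~M.~Ferreira, I.~P.~Ivanov and R.~Santos, \textit{Metastability bounds on the two Higgs doublet model}, arXiv:1303.5098.
\bibitem{yr} LHC Higgs Cross Section Working Group, \textit{Handbook of LHC Higgs cross sections: 3. Higgs properties}, CERN-2013-004, arXiv:1307.1347.
\end{thebibliography}

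\end{document}
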